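\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\la}{\lambda}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\cf}{cf}
\newcommand{\transpose}[1]{{{}^t\!{#1}}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{The Strengthened Saxl Conjecture and the Dominance Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The Saxl conjecture, proved in 2026, says that the tensor square of the staircase representation of the symmetric group contains every complex irreducible representation.
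Bessenrodt, Bowman, and Sutton conjectured more: in characteristic 2 this square has every projective indecomposable module as a direct summand.
We prove their conjecture for all 2-regular partitions $\la$ of $d$ with $\la_2\le\varepsilon(d-\la_1)$, where $\varepsilon>0$ is an absolute constant.
This includes everything that lies in the dominance order below a partition with first row $\varepsilon d/2$.
In particular, all but an exponentially small proportion of the projective indecomposable modules occur.
\end{abstract}

\section{Introduction}
Let $\varrho$ be the staircase partition with $d$ boxes.
The Saxl conjecture \cite{PPV} states that the tensor square of the complex irreducible $\aS_d$-representation $[\varrho]$ contains every irreducible $[\nu]$.
Ikenmeyer \cite{Ike} proved this for all $\nu$ that are comparable to $\varrho$ in the dominance order, and Luo and Sellke \cite{LS} proved it for almost all $\nu$.
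The full conjecture was recently proved by OpenAI \cite{OAI}, see \cite{Slo} for an exposition.

In characteristic 2 the staircase representation is simple and projective, so its square is a direct sum of projective indecomposable modules $P(\la)$, where $\la$ is 2-regular.
The \emph{strengthened Saxl conjecture} of Bessenrodt, Bowman, and Sutton \cite{BBS} predicts that every $P(\la)$ occurs.
Every 2-regular partition of $d$ dominates $\varrho$, so $[\la]$ occurs in the complex square by Ikenmeyer's theorem.
But neither that theorem nor the Saxl conjecture tells us that $P(\la)$ occurs, because all copies of $[\la]$ might come from summands $P(\mu)$ with $\mu$ strictly dominating $\la$.
This cannot happen when the Specht module of $\la$ stays simple modulo~2, and these cases are settled in \cite{BBS}.

We prove that $P(\la)$ occurs whenever the first row of $\la$ contains at most a fixed small fraction of the boxes.
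More generally, the first row can be arbitrary if the second row is small compared to the part of $\la$ below the first row, see Theorem~\ref{thm:main}.
As a consequence the strengthened Saxl conjecture holds for almost all $\la$, see Corollary~\ref{cor:almostall}.
We do not prove the full strengthened conjecture.
Our method does not reach partitions with a long second row, and the constant that it produces is very small.

The proof contracts a matrix coefficient of the tensor square with a matrix coefficient of a simple module.
The first one comes from a modification of Ikenmeyer's triangular hypergraph, which we cut into bands as in \cite{OAI}.
We label the vertices in such a way that a positive definite quadratic form leaves very few contributing permutations, provided that these permutations preserve a coloring with a bounded number of colors.
The second matrix coefficient enforces the coloring.
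To construct it, we show that spin modules can be split off repeatedly as tensor factors after restricting a simple module to a constant fraction of the letters.

\section{Preliminaries}
We identify a partition $\la$ with its Young diagram.
We write $|\la|$ for its number of boxes and $\transpose\la$ for its transpose, and we add partitions row by row.
We say that $\la$ \emph{dominates} $\mu$ if $\la_1+\dots+\la_j\ge\mu_1+\dots+\mu_j$ for all $j$.
A partition is \emph{2-regular} if its nonzero parts are distinct.
A 2-regular partition with $\ell$ rows has columns of each of the lengths $1,\dots,\ell$.
Let $\varrho=\varrho(n):=(n,n-1,\dots,1)$ and $d:=n(n+1)/2$.

Our base field $\IF$ is algebraically closed of characteristic 2.
We refer to \cite{Jam} for the permutation modules $M^\la$, the Specht modules $S^\la\subseteq M^\la$, and the simple modules $D^\la$.
Whenever we write $D^\la$, the partition $\la$ is 2-regular.
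If $D^\la$ is a composition factor of $M^\mu$, then $\la$ dominates $\mu$ \cite[\S12]{Jam}.
Let $P(\la)$ be the projective cover of $D^\la$.
Since $\varrho$ is a 2-core, $S^\varrho=D^\varrho$ is projective, and hence so is
\[
X_n:=S^{\varrho(n)}\otimes S^{\varrho(n)}.
\]
We can now state what we prove.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ with the following property.
For every $n$ and every 2-regular partition $\la$ of $d=n(n+1)/2$ with
\[
\la_2\le\varepsilon\,(d-\la_1),
\]
the module $P(\la)$ is a direct summand of $X_n$.
In particular, this holds whenever $\la_1\le\varepsilon d/2$.
\end{theorem}

By Brauer reciprocity, the Kronecker coefficient $k_{\varrho\varrho\nu}$ of an arbitrary partition $\nu$ is therefore at least the sum of the decomposition numbers $[S^\nu:D^\la]$ over all these $\la$.

\begin{corollary}\label{cor:almostall}
There is a constant $\varepsilon'>0$ such that for all large $n$ the proportion of projective indecomposable $\IF\aS_d$-modules that are not summands of $X_n$ is at most $e^{-\varepsilon' n}$.
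\end{corollary}
\begin{proof}
The number $Q(m)$ of 2-regular partitions of $m$ is nondecreasing in $m$, and it is classical that $\log Q(m)\sim\pi\sqrt{m/3}$.
Deleting the first row shows that at most $d\cdot Q(\lfloor(1-\varepsilon/2)d\rfloor)$ of the $Q(d)$ labels have $\la_1>\varepsilon d/2$.
\end{proof}

Because $X_n$ is projective, $P(\la)$ is a summand of $X_n$ iff there is a nonzero homomorphism $X_n\to D^\la$.
The next section explains how we find one.

\section{Polytabloids and Matrix Coefficients}\label{sec:coefficients}
A \emph{labeling} of a finite set $\Omega$ of vertices is a map $a:\Omega\to\{1,2,\dots\}$.
The symmetric group $\aS_\Omega$ acts on labelings by $ga:=a\circ g^{-1}$.
The labelings that take each value $i$ exactly $\la_i$ times form a basis of $M^\la$, and we let $\langle\,,\rangle$ be the bilinear form for which this basis is orthonormal.

A \emph{layer of type $\la$} is a partition $\cC$ of $\Omega$ into hyperedges whose sizes are the column lengths of $\la$.
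A labeling \emph{fits} $\cC$ if it maps each hyperedge of size $h$ bijectively to $\{1,\dots,h\}$.
Let $e_\cC$ be the sum of all labelings that fit $\cC$.
In characteristic 2 these vectors are the polytabloids, so they span $S^\la$.
For 2-regular $\la$ the form is nonzero on $S^\la$, and $D^\la$ is the quotient of $S^\la$ by the radical of the form \cite[\S11]{Jam}.

\begin{definition}
A pair $(\cC,\cC')$ of layers of type $\varrho(n)$ is \emph{triangular} if for every vertex the sizes of the two hyperedges containing it add up to at least $n+1$.
A 2-regular partition $\la$ of $d$ is \emph{good} if some homomorphism $X_n\to D^\la$ is nonzero on $e_\cC\otimes e_{\cC'}$ for some triangular pair. \hfill$\blacksquare$
\end{definition}

We will show that the partitions in Theorem~\ref{thm:main} are good.
Triangularity is needed only for the induction in Section~\ref{sec:longrow}.

Take a triangular pair and labelings $a$ and $a'$ that fit $\cC$ and $\cC'$, respectively. Put
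\begin{equation}\label{eq:F}
F:=\sum_{g\in G}g,\qquad G:=\{g\in\aS_\Omega\mid ga\text{ fits }\cC\text{ and }ga'\text{ fits }\cC'\}.
\end{equation}
For $v\in D^\la$ the map $x\mapsto\sum_{g\in\aS_\Omega}\langle ga\otimes ga',x\rangle\,gv$ is a homomorphism $X_n\to D^\la$, and it sends $e_\cC\otimes e_{\cC'}$ to $Fv$. Hence
\begin{equation}\label{eq:criterion}
FD^\la\ne0\quad\Longrightarrow\quad\la\text{ is good}.
\end{equation}
Our $F$ will be a product of factors that move disjoint sets of vertices.
The next lemma lets us treat them one at a time.

\begin{lemma}\label{lem:peel}
Let $\Omega=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_t$, let $F_i\in\IF\aS_{\Omega_i}$ for $1\le i\le t$, and let $L>0$.
Suppose that, for each $i$, we have $F_iD^\mu\ne0$ for all simple modules $D^\mu$ with $\mu_1\le L$ of the symmetric group on $\Omega\setminus(\Omega_1\cup\dots\cup\Omega_{i-1})$.
Then $F_1\cdots F_tD^\la\ne0$ for all simple $\aS_\Omega$-modules $D^\la$ with $\la_1\le L$.
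\end{lemma}
\begin{proof}
The space $F_1D^\la$ is a nonzero $\aS_{\Omega\setminus\Omega_1}$-module, so it has a simple submodule $D^\mu$.
By Frobenius reciprocity $D^\la$ is a quotient of the module induced from $D^\mu$, and hence a composition factor of $M^{(\mu,1,\dots,1)}$.
Thus $\mu_1\le\la_1\le L$.
By induction on $t$ we have $F_2\cdots F_tD^\mu\ne0$, and the $F_i$ commute.
\end{proof}

A \emph{Young subgroup} consists of all permutations that preserve each block of a given set partition.
For a subgroup $Y$ we write $N_Y:=\sum_{g\in Y}g$.

\begin{lemma}\label{lem:norm}
\textup{(1)} If $\mu$ has at least $q$ rows, then $N_{\aS_q}D^\mu\ne0$.

\textup{(2)} If $Y\subseteq\aS_m$ is a Young subgroup with blocks of size at most $q$, and if $|\mu|\ge m+q\mu_1$, then $N_YD^\mu\ne0$.
\end{lemma}
\begin{proof}
Choose layers of type $\mu$ with $\langle e_{\cC'},e_\cC\rangle=1$, and let $C$ be the Young subgroup of $\cC$.
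We have $N_Cx=\langle x,e_\cC\rangle e_\cC$ for all $x\in M^\mu$ \cite[\S4]{Jam}.
So $N_Ce_{\cC'}=e_\cC$, which is nonzero in $D^\mu$.
Since $C$ contains a conjugate of $\aS_q$, this proves (1).
For (2) apply Lemma~\ref{lem:peel} to the blocks of $Y$, with $L=\mu_1$.
Every partition in the hypothesis of that lemma has at least $qL$ boxes and at most $L$ columns, so it has at least $q$ rows.
\end{proof}

Let $M$ be a module for a symmetric group on at least $m$ letters.
We write $\cf_m(M)$ for the space of functions on $\aS_m$ spanned by the \emph{matrix coefficients} $g\mapsto\xi(gv)$, where $v\in M$ and $\xi\in M^*$.
Passing to a subquotient can only shrink this space.
Moreover $\cf_m(M\otimes M')=\cf_m(M)\cdot\cf_m(M')$, where the product of two spaces is the span of the pointwise products.
An element $\sum_{g\in\aS_m}f(g)g$ acts as a nonzero operator on $M$ iff the \emph{contraction} $\sum_gf(g)\varphi(g)$ is nonzero for some $\varphi\in\cf_m(M)$.
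Acting as a nonzero operator is invariant under conjugation, so we freely identify any set of $m$ vertices with $\{1,\dots,m\}$.

We fix $T:=4800$ for the rest of the paper.

\begin{definition}\label{def:rigid}
An element $\sum_g f(g)g\in\IF\aS_m$ is \emph{$q$-rigid} if there are Young subgroups $Y\subseteq B\subseteq\aS_m$ such that
\begin{itemize}
\item $B$ has at most $T$ blocks,
\item every block of $Y$ has at most $q$ elements,
\item the restriction of $f$ to $B$ is the indicator function of $Y$. \hfill$\blacksquare$
\end{itemize}
\end{definition}

In Section~\ref{sec:construction} we construct an $F$ that is a product of rigid elements and leaves a constant fraction of the vertices untouched.
In Sections~\ref{sec:spin} and~\ref{sec:contraction} we show that a rigid element is nonzero on a simple module if there are enough letters to spare.

\section{Construction of the Labeled Hypergraph}\label{sec:construction}
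Fix integers $k\ge1$ and $8k=n_1<n_2<\dots<n_t=n$.
Put $s_1:=n_1$ and $s_i:=n_i-n_{i-1}$ for $i\ge2$.
As in \cite{Ike}, the vertex set is
$\Delta_n:=\{(r,c)\mid r,c\ge1,\ r+c\le n+1\}$,
and $r(p)$ and $c(p)$ denote the row and the column of a vertex $p$.
We cut $\Delta_n$ into the sets
\[
\Omega_0:=\{(r,c)\mid r,c\le k,\ r+c>k\},\quad
\Omega_1:=\Delta_{n_1}\setminus\Omega_0,\quad
\Omega_i:=\Delta_{n_i}\setminus\Delta_{n_{i-1}}\ \ (i\ge2).
\]
The following picture is not to scale.
\[
\begin{tikzpicture}[scale=0.6]
\fill[gray!35] (1.3,0)--(1.3,-1.3)--(0,-1.3)--cycle;
\draw (1.3,0)--(1.3,-1.3)--(0,-1.3)--cycle;
\draw (0,0)--(8,0)--(0,-8)--cycle;
\draw (4.4,0)--(0,-4.4);
\draw (5.6,0)--(0,-5.6);
\draw (6.8,0)--(0,-6.8);
\node at (0.92,-0.95) {$\scriptstyle\Omega_0$};
\node at (2.3,-0.8) {$\scriptstyle\Omega_1$};
\node at (2.5,-2.5) {$\scriptstyle\Omega_2$};
\node at (3.1,-3.1) {$\scriptstyle\cdots$};
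\node at (3.7,-3.7) {$\scriptstyle\Omega_t$};
\end{tikzpicture}
\]

Let $\iota$ be the involution that swaps $p$ with $p+(2k,2k)$ for each $p\in\{1,\dots,2k\}^2\setminus\Omega_0$ and fixes all other vertices.
It moves only vertices of $\Omega_1$.
Put $c'(p):=c(\iota p)$.
The hyperedges of $\cC$ are the level sets of $r$, and those of $\cC'$ are the level sets of $c'$.
Both layers have type $\varrho$.
A vertex that is moved by $\iota$ has $r+c'\le6k$, and either $r>2k$ or $c'>2k$.
Therefore
\begin{equation}\label{eq:regions}
\Delta_{n_i}=\{p\mid r(p)+c'(p)\le n_i+1\},\qquad
\Omega_0=\{p\mid r(p)\le 2k,\ c'(p)\le2k\}.
\end{equation}
In particular, $(\cC,\cC')$ is triangular.

Next we define the labeling $a$. On $\Omega_0$ we put
\[
a(r,c):=n+k+2-2r-c.
\]
Thus the $r$ vertices of $\Omega_0$ in row $r$ get the $r$ largest of the labels $1,\dots,n+1-r$.
Now let $p\in\Omega_i$ with $i\ge1$, and write $s:=s_i$.
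Let $u(p),v(p)\in\{1,\dots,s\}$ be the residues of $r(p),c(p)$ modulo $s$.
Suppose that the row of $p$ contains $h$ vertices of $\Omega_i$ and that $p$ is the $j$th of them from the left.
We call $p$ \emph{short} if $h\le s/2$ and \emph{long} otherwise.
We put $a(p):=n-n_i+b(p)$, where $b(p)\in\{1,\dots,h\}$ is given by
\[
b(p)=h+1-j\ \ \text{if $p$ is short},\qquad
b(p)\equiv j+3u(p)\pmod h\ \ \text{if $p$ is long}.
\]
In each row of $\Omega_i$ the map $b$ is a bijection to $\{1,\dots,h\}$, and it follows that $a$ fits $\cC$.
Let $\tau(r,c):=(c,r)$ and put $a'(p):=a(\tau\iota p)$.
Then $a'$ fits $\cC'$.
Note that $\tau\iota$ preserves every $\Omega_i$.

\begin{lemma}\label{lem:pieces}
For $i\ge1$ the set $\Omega_i$ can be split into at most $40$ pieces, each of which is of one of the following two kinds:
\begin{itemize}
\item all its vertices are short, and $-a=u+v+\mathrm{const}$ on it;
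\item all its vertices are long, and $a=\alpha u+v+\mathrm{const}$ on it, for some constant $\alpha\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
We first split $\Omega_i$ into at most five parts on each of which
\[
j=v+\beta u+\mathrm{const},\qquad h=\mathrm{const}-\gamma u
\]
with constants $\beta\ge-1$ and $\gamma\ge0$.

Let $i\ge2$. If $r\le n_{i-1}+1$, then $h=s$ and $j=r+c-n_{i-1}-1$.
Here $j-u-v$ is constant modulo $s$ and lies between $1-2s$ and $s-2$, so it takes at most three values.
In the remaining rows we have $h=n_i+1-r$ and $j=c=v$, and $r-u$ takes at most two values.

Let $i=1$, so that $u=r$ and $v=c$.
If $r>k$, then $h=s+1-u$ and $j=v$.
If $r\le k$, then $h=s+1-2u>s/2$, and $j=v$ or $j=v-u$, depending on the side of $\Omega_0$ on which the vertex lies.

Short vertices occur only where $h=n_i+1-r$ and $j=v$, and there $b=\mathrm{const}-u-v$.
A long vertex has $j+3u<7h$, so $b=j+3u-wh$ with $w\in\{0,\dots,6\}$.
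For fixed $w$ this has the required form, with $\alpha=\beta+3+w\gamma\ge2$.
Hence each part splits into at most eight pieces.
\end{proof}

\begin{proposition}\label{prop:factor}
For these layers and labelings the element \eqref{eq:F} is a product $F=F_1\cdots F_t$, where $F_i\in\IF\aS_{\Omega_i}$ is $\lceil n/s_i\rceil$-rigid.
\end{proposition}
\begin{proof}
Let $g\in G$. We first show that $g$ preserves $\Delta_{n_i}$, which is the band cut of \cite{OAI} (see \cite[\S6]{Slo}).
Both $a$ and $a'$ exceed $n-n_i$ exactly on $\Delta_{n_i}$.
Since $ga$ and $ga'$ fit their layers, $g\Delta_{n_i}$ meets every hyperedge of either layer in as many vertices as $\Delta_{n_i}$ does.
So $r+c'$ has the same sum over these two sets, and \eqref{eq:regions} forces $g\Delta_{n_i}=\Delta_{n_i}$.

On $\Omega_0$ both $a$ and $a'$ are at least $n+2-2k$.
Hence the vertices of $g\Omega_0$ satisfy $r,c'\le2k$, and \eqref{eq:regions} gives $g\Omega_0=\Omega_0$.
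In particular $ga$ and $a$ have the same sum over $\Omega_0$.
As $a$ places the largest labels of each row on $\Omega_0$, so does $ga$.
The same holds for $a'$ and the hyperedges of $\cC'$.

It follows that $G=G_0\times\dots\times G_t$, where $G_i$ is the set of all $g\in\aS_{\Omega_i}$ with the following property:
\begin{itemize}
\item[$(\ast)$] On the intersection of $\Omega_i$ with any hyperedge of $\cC$ the labelings $ga$ and $a$ take the same set of values, and likewise for $\cC'$, $ga'$, and $a'$.
\end{itemize}
Let $F_i$ be the sum of the elements of $G_i$.

Fix $i\ge1$.
The \emph{color} of $p\in\Omega_i$ consists of the piece containing $p$, the piece containing $\tau\iota p$, and the vector $\iota p-p$.
There are at most $40\cdot40\cdot3=T$ colors.
Let $B$ be the Young subgroup whose blocks are the color classes.
Put $v'(p):=v(\iota p)$ and let $z(p)$ be the column vector with entries $u(p)$ and $v'(p)$.
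Let $\eta(p):=-1$ for short $p$ and $\eta(p):=1$ for long $p$, and put $\eta'(p):=\eta(\tau\iota p)$.
The differences $u(\iota p)-u(p)$ and $v(\iota p)-v(p)$ are constant on each color class.
So by Lemma~\ref{lem:pieces} we have on each color class
\begin{equation}\label{eq:affine}
\begin{pmatrix}\eta a\\ \eta'a'\end{pmatrix}=Az+\mathrm{const},\qquad
A=\begin{pmatrix}\alpha&1\\1&\alpha'\end{pmatrix},\qquad\alpha,\alpha'\ge1.
\end{equation}
If $p$ and $\tau\iota p$ were both short, then $r(p)$ and $c'(p)$ would both be at least $n_i+1-s_i/2$, contradicting \eqref{eq:regions}.
Thus $\alpha\alpha'\ge2$, and $A$ is positive definite.
We write $A_p$ for the matrix that belongs to the color of $p$.

Let $g\in G_i\cap B$ and put $\delta(p):=z(p)-z(g^{-1}p)$.
Within $\Omega_i$ the function $\eta u$ is constant on the hyperedges of $\cC$, and $\eta'v'$ is constant on those of $\cC'$.
By $(\ast)$ and \eqref{eq:affine} we get the following identity of real numbers:
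\begin{align*}
0&=\sum_{p\in\Omega_i}\Big(\eta(p)u(p)\big(a(p)-a(g^{-1}p)\big)+\eta'(p)v'(p)\big(a'(p)-a'(g^{-1}p)\big)\Big)\\
&=\sum_{p\in\Omega_i}z(p)^{\top}A_p\,\delta(p)=\frac12\sum_{p\in\Omega_i}\delta(p)^{\top}A_p\,\delta(p).
\end{align*}
The last step uses that $g$ permutes each color class.
Hence $\delta=0$, that is, $g$ lies in the Young subgroup $Y$ of all permutations that preserve both the color and $z$.
Conversely, the elements of $Y$ fix $a$ and $a'$ by \eqref{eq:affine}, so $G_i\cap B=Y$.
The vertices of a block of $Y$ have the same $u$ and the same $v$.
At most $\lceil n/s_i\rceil$ rows have a given residue, and $v$ is injective on each row of $\Omega_i$.
So $F_i$ is $\lceil n/s_i\rceil$-rigid.

Finally, on $\Omega_0$ the equation \eqref{eq:affine} holds with a single color, with $z=(r,c)^{\top}$, $\eta=\eta'=-1$, and $\alpha=\alpha'=2$.
The same computation shows that $G_0$ contains only the identity, so $F_0=1$.
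\end{proof}

\section{Splitting off Spin Factors}\label{sec:spin}
Let $\mathrm{Cl}_m$ be the $\IF$-algebra with generators $\psi_1,\dots,\psi_m$ and relations
\begin{equation}\label{eq:clifford}
\psi_p^2=0,\qquad\psi_p\psi_q+\psi_q\psi_p=1\quad(p\ne q).
\end{equation}
This is the Clifford algebra of the quadratic form $\sum_{p<q}x_px_q$.
It has a basis of ordered products $\psi_K:=\prod_{p\in K}\psi_p$, where $K\subseteq\{1,\dots,m\}$.
For even $m$ the polar form is nondegenerate, so $\mathrm{Cl}_m$ is a full matrix algebra.

The elements $w_p:=\psi_p+\psi_{p+1}$ satisfy $w_p^2=1$ and $w_pw_{p+1}+w_{p+1}w_p=1$, and $w_p$ commutes with $w_q$ for $|p-q|>1$.
It follows that $w_pw_{p+1}w_p=w_p+w_{p+1}=w_{p+1}w_pw_{p+1}$.
So there is a homomorphism $\kappa:\aS_m\to\mathrm{Cl}_m^\times$ that sends $(p\ \,p+1)$ to $w_p$, and one checks on generators that $\kappa(g)\psi_p\kappa(g)^{-1}=\psi_{g(p)}$.

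Let $m^+$ be the even number among $m$ and $m+1$.
The \emph{spin module} $\Sigma_m$ is the simple $\mathrm{Cl}_{m^+}$-module, regarded as an $\aS_m$-module via $\kappa$.
Let $\cS_m$ be the space of all functions $\xi\circ\kappa$, where $\xi$ is a linear form on $\mathrm{Cl}_m$.
Then $\cf_m(\Sigma_{m'})=\cS_m$ for all $m'\ge m$.

\begin{lemma}\label{lem:spin}
\textup{(1)} For every $K\subseteq\{1,\dots,m\}$ the indicator function of the stabilizer of $K$ lies in $\cS_m\cdot\cS_m$.

\textup{(2)} If $D^\alpha$ is a composition factor of the restriction of $\Sigma_m$ to $\aS_{|\alpha|}$, then $\alpha$ has at most two rows.
\end{lemma}
\begin{proof}
(1) The element $\kappa(g)\psi_K\kappa(g)^{-1}$ equals $\psi_{gK}$ plus products of smaller length.
So its coefficient at $\psi_K$ is the required indicator function.
Now $\kappa(g)^{-1}$ is the image of $\kappa(g)$ under the linear antiautomorphism that fixes all $\psi_p$.
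Hence this coefficient is a quadratic form in $\kappa(g)$.

(2) The relations above show that $\kappa$ sends $N_{\aS_3}$ to zero. Apply Lemma~\ref{lem:norm}(1).
\end{proof}

Let $L_j:=\sum_{p<j}(p\ j)$ be the Jucys--Murphy elements.
The next lemma gives a criterion for divisibility by the spin module.
Special factorizations of this kind are known, namely for the staircase character (see \cite{Bes}) and for certain simple modules with at most four rows \cite{GK,GJ}.
The last step of the proof imitates the well-known tensor decomposition of the Sergeev algebra \cite[Ch.~13]{Kle}.

\begin{lemma}\label{lem:divisible}
Let $m\ge2$ and let $M$ be a finite dimensional $\IF\aS_m$-module on which $L_m-i$ and $L_{m-1}-i$ are nilpotent for the same $i\in\{0,1\}$.
Then a direct sum of a positive number of copies of $M$ is isomorphic to $\Sigma_m\otimes Z$ for some $\IF\aS_m$-module $Z$.
\end{lemma}
\begin{proof}
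Consider the power series
\[
\beta:=\frac{(x+y)^2}{1+(x+y)^2}=\sum_{j,l\ge0}\beta_{jl}x^jy^l\in\IF[[x,y]].
\]
It is symmetric and involves only even exponents.
It vanishes for $x=y$, so $\beta_{jj}=0$.
Let $\Gamma$ be the Clifford algebra with generators $\gamma_*,\gamma_0,\gamma_1,\dots$ and relations
\begin{gather*}
\gamma_j\gamma_l+\gamma_l\gamma_j=\beta_{jl},\qquad
\gamma_j^2=\sum_{l<j}\beta_{l,2j-l},\\
\gamma_*^2=0,\qquad\gamma_*\gamma_0+\gamma_0\gamma_*=1,\qquad\gamma_*\gamma_j=\gamma_j\gamma_*\quad(j>0).
\end{gather*}
Put $\gamma(x):=\sum_{j\ge0}\gamma_jx^j$.
The first line of relations says that $\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=\beta$ and $\gamma(x)^2=0$ in $\Gamma[[x,y]]$.
The divided difference $\theta:=(\gamma(x)+\gamma(y))/(x+y)$ is again a power series.
Since $x+y$ is not a zero divisor, we get $\theta^2=\beta/(x+y)^2$ and
\begin{equation}\label{eq:theta}
\beta+\theta^2=1,\qquad\gamma(x)\theta=\theta\gamma(y).
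\end{equation}

Now substitute the commuting nilpotent operators $x=L_m-i$ and $y=L_{m-1}-i$.
Only finitely many $\gamma_j$ survive in $\gamma(x)$, $\gamma(y)$, and $\theta$.
Together with $\gamma_*$ they generate a finite dimensional algebra $\Gamma'$.
So we obtain operators on $W:=\Gamma'\otimes M$, which as an $\aS_m$-module is a direct sum of copies of $M$.

The transposition $\sigma:=(m-1\ \,m)$ satisfies $\sigma x=y\sigma+1$.
By induction $\sigma x^j=y^j\sigma+\sum_{l<j}x^ly^{j-1-l}$, and hence $\sigma\gamma(x)=\gamma(y)\sigma+\theta$.
Define $\psi_p:=g\gamma(x)g^{-1}$, where $g$ is any permutation with $g(m)=p$.
This is well defined because $L_m$ commutes with $\aS_{m-1}$.
We have $\psi_p^2=0$, $\psi_m=\gamma(x)$, and $\psi_{m-1}=\gamma(y)+\theta\sigma$. By \eqref{eq:theta},
\[
\psi_m\psi_{m-1}+\psi_{m-1}\psi_m=\beta+\gamma(x)\theta\sigma+\theta\big(\gamma(y)\sigma+\theta\big)=1.
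\]
Conjugating by $\aS_m$ gives all relations \eqref{eq:clifford}.
If $m$ is odd, they remain true when we add the $\aS_m$-invariant operator $\psi_{m+1}:=\gamma_*$.

Thus $W$ is a module over the matrix algebra $\mathrm{Cl}_{m^+}$, and we can write $W=\Sigma_m\otimes Z$ with a multiplicity space $Z$.
The operators $g$ and $\kappa(g)$ conjugate the $\psi_p$ in the same way.
So $\zeta(g):=\kappa(g)^{-1}g$ commutes with $\mathrm{Cl}_{m^+}$ and therefore acts on $Z$.
It is a representation, because $\zeta(g)\zeta(h)=\kappa(h)^{-1}\zeta(g)h=\zeta(gh)$.
As $g=\kappa(g)\zeta(g)$, the lemma follows.
\end{proof}

We now show how to get from an arbitrary simple module to one that satisfies this criterion, while keeping a constant fraction of the letters.
For related qualitative results on restrictions of simple modules in characteristic 2 see \cite{Cou}.

\begin{lemma}\label{lem:column}
Let $\la$ be 2-regular with at least two columns of length $j$, and let $\mu$ arise by deleting one of them.
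Then $\cf_{|\mu|}(D^\mu)\subseteq\cf_{|\mu|}(D^\la)$.
\end{lemma}
\begin{proof}
The left-hand side is spanned by the functions $g\mapsto\langle ge_\cC,e_{\cC'}\rangle$, where $\cC$ and $\cC'$ are layers of type $\mu$.
Such a function counts modulo 2 the labelings that fit both $g\cC$ and $\cC'$.
Take new vertices $p_1,\dots,p_j$.
Add them to $\cC$ as one new hyperedge.
In $\cC'$ choose hyperedges of sizes $1,\dots,j-1$, add $p_l$ to the one of size $l-1$ for $l\ge2$, and make $\{p_1\}$ a new hyperedge.
Both new layers have type $\la$.
If a labeling fits both, then $p_l$ has a label at most $l$ and these labels are distinct, so $p_l$ has the label $l$.
Hence for $g\in\aS_{|\mu|}$ the count has not changed.
\end{proof}

Let $\mathsf s_\mu$ be the Schur function, and let $\mathsf l_\mu$ be the character of the simple polynomial representation with highest weight $\mu$ of a large general linear group over $\IF$, regarded as a symmetric function.
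Fix $\ell\ge1$. Define a linear map $\Phi$ to the Grothendieck groups of the symmetric groups by
\[
\Phi(\mathsf s_{\transpose\alpha}):=[S^{\varrho(\ell)+2\alpha}]\qquad\text{for all $\alpha$ with at most $\ell$ rows}.
\]
We use the known fact (cf.\ \cite{JM}) that for all such $\alpha$
\begin{equation}\label{eq:decomposition}
\Phi(\mathsf l_{\transpose\alpha})=[D^{\varrho(\ell)+2\alpha}].
\end{equation}
Let us recall why it holds.
The partitions with 2-core $\varrho(\ell)$ and at most $\ell$ rows are exactly those of the form $\varrho(\ell)+2\alpha$, so only these label composition factors of the Specht modules above.
For $\GL_\ell$, the multiplicity $(T(\mu):\nabla(\la))$ of a costandard module in a tilting module is the coefficient of $\mathsf l_{\transpose\mu}$ in $\mathsf s_{\transpose\la}$, and for 2-regular $\mu$ it equals $[S^\la:D^\mu]$ \cite[Ch.~4]{Don}.
Finally, taking the Frobenius twist and tensoring with the Steinberg module $\nabla(\varrho(\ell))$ sends $T(\alpha)$ to $T(\varrho(\ell)+2\alpha)$ and $\nabla(\alpha)$ to $\nabla(\varrho(\ell)+2\alpha)$ \cite[II.E.9, II.3.19]{Jan}.

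\begin{lemma}\label{lem:paired}
Let $\alpha$ have at most $\ell$ rows and let $\nu:=\varrho(\ell)+2\alpha$.

\textup{(1)} If all columns of $\alpha$ have even length and $|\nu|\ge2$, then $D^\nu$ satisfies the hypothesis of Lemma~\ref{lem:divisible}.

\textup{(2)} If all columns of $\alpha$ have odd length and $\bar\alpha$ arises by shortening each of them by one box, then $D^{\varrho(\ell)+2\bar\alpha}$ is a composition factor of the restriction of $D^\nu$.
\end{lemma}
\begin{proof}
Let $E_j$ be the exact functor that sends an $\aS_m$-module to the generalized $j$-eigenspace of $L_m$, where $j$ is taken modulo 2.
The restriction to $\aS_{m-1}$ is $E_0\oplus E_1$ \cite[Ch.~11]{Kle}.
By the branching rule, $[E_jS^\la]$ is the sum of all $[S^\mu]$ such that $\mu$ arises from $\la$ by removing a box $(r,c)$ of residue $c-r\equiv j$.

Put $i:=\ell+1$, and for the moment let $\alpha$ be arbitrary with at most $\ell$ rows.
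Every row of $\varrho(\ell)+2\alpha$ ends in a box of residue $i$.
After removing the last box of row $r$, the only candidate for a removable box of residue $i+1$ is its left neighbor, and this neighbor is removable iff $\alpha_r>\alpha_{r+1}$.
Therefore
\[
E_{i+1}\Phi=0,\qquad E_{i+1}E_i\Phi=\Phi\partial,
\]
where $\partial$ removes one box from the index of a Schur function in all possible ways.
In terms of power sums, $\partial$ is the derivation $\partial/\partial\mathsf p_1$.

By Steinberg's tensor product theorem \cite[II.3.17]{Jan}, $\mathsf l_{2\mu}$ arises from $\mathsf l_\mu$ by squaring all variables.
So it is a polynomial in the even power sums, and $\partial\mathsf l_{2\mu}=0$.
In case (1) we conclude from \eqref{eq:decomposition} that $E_{i+1}D^\nu=0$ and $E_{i+1}E_iD^\nu=0$, as required.

In case (2) let $h:=\alpha_1$ and $2\mu:=\transpose{\bar\alpha}$.
The same theorem gives $\mathsf l_{\transpose\alpha}=\mathsf e_h\mathsf l_{2\mu}$, where $\mathsf e_h$ is the elementary symmetric function.
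Hence $\partial^h\mathsf l_{\transpose\alpha}=\mathsf l_{2\mu}$, that is, $(E_{i+1}E_i)^hD^\nu\cong D^{\varrho(\ell)+2\bar\alpha}$.
\end{proof}

\begin{proposition}\label{prop:extract}
Let $\la$ be a nonempty 2-regular partition with $\la_1\le|\la|/6$.
Then there is a 2-regular $\mu$ with $|\la|/3\le|\mu|\le|\la|$ and $\mu_1\le2\la_1$ such that
\[
\cS_m\cdot\cf_m(D^\mu)\subseteq\cf_m(D^\la)\qquad\text{for all }m\le|\mu|.
\]
\end{proposition}
\begin{proof}
Let $\la$ have $\ell$ rows and $x_j\ge1$ columns of length $j$, where $1\le j\le\ell$.
Choose a parity.
For $j$ of this parity delete at most one column of length $j$, so that an odd number of them remains.
For all other $j$ keep exactly one column of length $j$.
The two choices of parity together keep at least $x_j$ columns of length $j$, so one of them keeps at least $|\la|/2$ boxes.
The result is $\varrho(\ell)+2\alpha$, where all column lengths of $\alpha$ have the same parity.
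If they are odd, we pass to $\varrho(\ell)+2\bar\alpha$, which costs $2\alpha_1\le\la_1\le|\la|/6$ further boxes.

Let $\nu$ be the partition obtained in this way and put $m':=|\nu|$.
Then $m'\ge|\la|/3\ge2$ and $\nu_1\le\la_1$.
By Lemmas~\ref{lem:column} and~\ref{lem:paired} we have $\cf_{m'}(D^\nu)\subseteq\cf_{m'}(D^\la)$, and Lemma~\ref{lem:divisible} applies to $D^\nu$.
Let $D^\mu$ be a composition factor of the resulting module $Z$.
Then $\Sigma_{m'}\otimes D^\mu$ is a direct sum of copies of $D^\nu$, which gives the asserted inclusion.

It remains to bound $\mu_1$.
The module $D^\mu$ is a composition factor of the module induced from the trivial module of $\aS_{\mu_1}$.
Tensoring with $\Sigma_{m'}$, we see that $D^\nu$ is a composition factor of the module induced from the restriction of $\Sigma_{m'}$ to $\aS_{\mu_1}$.
By Lemma~\ref{lem:spin}(2), it is then a composition factor of $M^{(\pi,1,\dots,1)}$ for a partition $\pi$ of $\mu_1$ with at most two rows.
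Hence $\mu_1\le2\pi_1\le2\nu_1\le2\la_1$.
\end{proof}

\section{Contraction with a Matrix Coefficient}\label{sec:contraction}
Two spin factors supply one color, so a bounded number of them is enough to detect a rigid element.

\begin{lemma}\label{lem:contract}
Let $m,q\ge1$ and let $R\in\IF\aS_m$ be $q$-rigid.
If $|\la|\ge9^T(m+4^Tq\la_1)$, then $RD^\la\ne0$.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop:extract} $2T$ times.
After $j$ steps the partition has at least $|\la|/3^j$ boxes and at most $2^j\la_1$ columns.
Since $|\la|\ge6^{2T}\la_1$, all steps are allowed.
We arrive at a partition $\mu$ with
\[
|\mu|\ge m+q\mu_1\qquad\text{and}\qquad(\cS_m)^{2T}\cdot\cf_m(D^\mu)\subseteq\cf_m(D^\la).
\]
Write $R=\sum_gf(g)g$ and take $Y\subseteq B$ as in Definition~\ref{def:rigid}.
By Lemma~\ref{lem:norm}(2) there is $\omega\in\cf_m(D^\mu)$ with $\sum_{g\in Y}\omega(g)\ne0$.
The indicator function $1_B$ is a product of $T$ indicator functions of stabilizers of (possibly empty) sets, so it lies in $(\cS_m)^{2T}$ by Lemma~\ref{lem:spin}(1).
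Thus $\varphi:=1_B\,\omega$ lies in $\cf_m(D^\la)$, and
\[
\sum_{g\in\aS_m}f(g)\varphi(g)=\sum_{g\in Y}\omega(g)\ne0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:short}
There is a constant $\varepsilon_0>0$ such that for every $n$ all 2-regular partitions $\la$ of $d$ with $\la_1\le\varepsilon_0d$ are good.
\end{proposition}
\begin{proof}
Put $C:=9^T$, $q:=64C^3$, $\varepsilon_0:=(16C^34^Tq)^{-1}$, and $L:=\varepsilon_0d\le\varepsilon_0n^2$.
A 2-regular partition of $d$ has $\la_1\ge n$, so the hypothesis implies $n\ge1/\varepsilon_0\ge32C^3$.

Let $k:=\lfloor n/C\rfloor$ and $s:=\lfloor n/(32C^3)\rfloor$.
Then $k\ge n/(2C)$ and $s\ge n/q$.
Since $n-8k\ge s$, we can choose the numbers $n_i$ in Section~\ref{sec:construction} so that $s\le s_i\le2s$ for all $i\ge2$.
Also $s_1=8k\ge s$.
By Proposition~\ref{prop:factor} we have $F=F_1\cdots F_t$ with $q$-rigid factors.
Moreover $|\Omega_0|\ge k^2/2\ge n^2/(8C^2)$, and therefore
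\[
C|\Omega_1|\le36Ck^2\le\frac d2,\qquad
C|\Omega_i|\le2Csn\le\frac{|\Omega_0|}2\ \ (i\ge2),\qquad
C4^TqL\le\frac{|\Omega_0|}2.
\]
Now let $\mu_1\le L$.
Lemma~\ref{lem:contract} shows that $F_1D^\mu\ne0$ if $|\mu|=d$, and that $F_iD^\mu\ne0$ if $i\ge2$ and $|\mu|\ge|\Omega_0|$.
So Lemma~\ref{lem:peel} gives $FD^\la\ne0$, and $\la$ is good by \eqref{eq:criterion}.
\end{proof}

\section{Long First Rows}\label{sec:longrow}
In this section we remove the bound on the first row.
The following lemma is a modular version of the cut of width one in \cite{OAI}.
It takes the place of the semigroup property, which is used for hooks in \cite{Ike}.

\begin{lemma}\label{lem:addrow}
Let $n\ge2$. If $\mu$ is a good partition of $d-n$, then $\la:=\mu+(n)$ is a good partition of $d$.
\end{lemma}
\begin{proof}
Choose a triangular pair $(\cC,\cC')$ and a homomorphism $X_{n-1}\to D^\mu$ that is nonzero on $x:=e_\cC\otimes e_{\cC'}$.
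Since $X_{n-1}$ is projective, this map lifts to $S^\mu$.
Since $X_{n-1}$ is also injective, it is a direct summand of $V:=M^{\varrho(n-1)}\otimes M^{\varrho(n-1)}$, so the lift extends to a homomorphism $V\to S^\mu$.
The image of $x$ does not lie in the radical of the form on $S^\mu$.

Take a set $K=\{p_1,\dots,p_n\}$ of new vertices.
Giving all of them the label 1 defines a map $S^\mu\to S^\la$ that preserves the form and whose image is fixed pointwise by $\aS_K$.
By composition we get an $(\aS_{d-n}\times\aS_K)$-homomorphism $\phi:V\to D^\la$ with $\phi(x)\ne0$, where $\aS_K$ acts trivially on $V$.

In $M^{\varrho(n)}\otimes M^{\varrho(n)}$ consider the basis vectors $a\otimes a'$ for which $a$ and $a'$ take the value 1 on the same set.
They span a direct summand that is induced from $V$, where $V$ is embedded by raising all labels by one and labeling $K$ with 1.
By Frobenius reciprocity $\phi$ extends to an $\aS_d$-homomorphism $\hat\phi:M^{\varrho(n)}\otimes M^{\varrho(n)}\to D^\la$ that vanishes on all other basis vectors.

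Add $p_j$ to the hyperedge of size $j-1$ of $\cC$ and to the hyperedge of size $n-j$ of $\cC'$, where size zero means a new hyperedge.
This gives layers $\hat\cC$ and $\hat\cC'$ of type $\varrho(n)$.
The two hyperedge sizes add up to $n+1$ at the vertices of $K$ and to at least $n+2$ at all other vertices, so the new pair is triangular.
If a set meets every hyperedge of both layers exactly once, then these numbers have the sum $n(n+1)$ over its $n$ vertices, so the set is $K$.
Hence the only terms of $e_{\hat\cC}\otimes e_{\hat\cC'}$ that $\hat\phi$ can detect are those in which both labelings equal 1 exactly on $K$.
These terms add up to $x\in V$, so $\hat\phi(e_{\hat\cC}\otimes e_{\hat\cC'})=\phi(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon:=\varepsilon_0/3$.
We show by induction on $n$ that every 2-regular $\la$ with $\la_2\le\varepsilon(d-\la_1)$ is good. The case $n=1$ is clear.

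Suppose that $\la_1-\la_2>n$.
Removing $n$ boxes from the first row gives a 2-regular partition and changes neither $\la_2$ nor the number of boxes below the first row.
This partition is good by induction, and Lemma~\ref{lem:addrow} applies.

Otherwise $\la_1\le\la_2+n$, and $\la_2\ge1$ because $d>n$.
As $\la$ is 2-regular, we have $d-\la_1\le\la_2^2$, so the hypothesis gives $\la_2\ge1/\varepsilon$.
Then $n^2\ge d\ge\la_2/\varepsilon\ge1/\varepsilon^2$, and hence $n\le\varepsilon n^2\le2\varepsilon d$.
We conclude that $\la_1\le3\varepsilon d=\varepsilon_0d$, so $\la$ is good by Proposition~\ref{prop:short}.
\end{proof}

\end{document}
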